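\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tp}{T_{poly}}
\newcommand{\Dp}{D_{poly}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{defi}{Definition}
\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
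{\Large\bf Equivariant Formality Theorems\\[0.1cm] without Invariant Connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dolgushev proved that an action preserving an affine connection admits an equivariant formality quasi-isomorphism. We replace the connection by a strictly weaker object, called a virtual connection, and show that every parabolic geometry has a canonical one. This gives equivariant formality for all flag manifolds and for all groups of projective or conformal transformations. A separate argument covers the infinite dimensional conformal pseudogroup of a surface. We also determine which primitive Lie algebras of analytic vector fields admit an equivariant formality morphism given by differential operators. In dimension at least three they are exactly the finite dimensional ones, and for this class a virtual connection is necessary as well as sufficient. Finally, we exhibit a free action of $\bbR$ on a torus that has no equivariant formality quasi-isomorphism.\\[0.3cm]
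MSC-class: 53D55; 16E45; 53C15; 17B66.
\end{abstract}

\section{Introduction}

Kontsevich's formality morphism \cite{K} quantizes all Poisson structures on a manifold $M$ at once, but it depends on choices. It is therefore natural to ask with which groups of transformations it can be made to commute. Dolgushev \cite[Theorem 5]{D} showed that this is possible for any group that preserves a torsion free connection.

To our knowledge this has remained the most general sufficient condition. It is also the hypothesis of the invariant Hochschild--Kostant--Rosenberg theorem in \cite{DESW}. Momentum maps are treated in \cite{ENST}. For an arbitrary Lie algebra action there is a quasi-isomorphism between Chevalley--Eilenberg complexes \cite{D}, \cite{LSX}, but this is equivariance only up to homotopy, and it does not produce invariant star-products. Some hypothesis is needed, since Tang \cite{T} found a nilpotent Lie algebra of Hamiltonian vector fields on $\bbR^2$ with no invariant star-product. On a symplectic manifold an invariant natural star-product even forces an invariant connection \cite{GR}, an observation that goes back to Lichnerowicz.

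We show that equivariant formality nevertheless holds for many actions that preserve no connection. A connection allows one to evaluate any expression that depends on an auxiliary coordinate system, by substituting normal coordinates. A \emph{virtual connection} is an evaluation rule of this kind that is only required to be a linear differential operator. Our main result (theorem \ref{main}) says that an invariant virtual connection suffices. Every parabolic geometry carries one (theorem \ref{parab}). So there is, for example, a formality morphism on the sphere that commutes with the whole M\"obius group.

We then ask how far one can go. Conformal surfaces have a formality morphism commuting with all local conformal maps (theorem \ref{surf}). On the other hand, freeness of an action is not enough (theorem \ref{free}). For primitive actions, of finite or infinite dimension, we obtain a necessary and sufficient condition (theorem \ref{prim}).

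Several ingredients are borrowed. The bundle of coordinate systems modulo the affine group and the twisting procedure come from \cite[Section 7]{K}. The contraction in section \ref{contr} follows \cite[Section 4.2]{D}. Globalization without a section of that bundle was developed in algebraic geometry by Yekutieli \cite{Y} and Van den Bergh \cite{VdB}. In particular, Yekutieli quantizes Poisson structures on $\mathcal D$-affine varieties, including flag varieties, by using that polydifferential operators form a left $\mathcal D$-module. Our use of virtual connections is an equivariant counterpart of his idea. Casimir operators are a standard tool in equivariant symbol calculus \cite{DLO}, \cite{CSi}, and we use their curved version due to \v Cap and Sou\v cek \cite{CSo}. The projectively and conformally invariant star-products of \cite{DEO}, \cite{Fox} solve a different problem: they quantize the canonical bracket of $T^*M$.

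Section 2 fixes the terminology. In section 3 we describe a resolution of the polydifferential operators that involves no choices. In section 4 we map polyvector fields into it and give a criterion for contracting this map equivariantly. Section 5 contains the main theorem and its corollaries, and section 6 deals with surfaces. Section 7 contains the negative results and the classification. In section 8 we discuss what is left open.

Repeated indices are summed, and $d=\dim M$. All differential operators have finite order. Tensor products of $C^\infty(M)$-modules are taken over $C^\infty(M)$.

\section{Preliminaries}

We write $\Tp(M)$ for the differential graded Lie algebra (DGLA) of polyvector fields, with zero differential and the Schouten bracket. We write $\Dp(M)$ for the DGLA of polydifferential operators, with the Hochschild differential $\pa$ and the Gerstenhaber bracket. The antisymmetrization map $\hkr:\Tp(M)\to\Dp(M)$ is a quasi-isomorphism of complexes. The same holds with formal power series in place of smooth functions.

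\begin{defi}
A \emph{formality morphism} is an $L_\infty$-morphism $U:\Tp(M)\to\Dp(M)$ such that $U_1$ and $\hkr$ induce the same map on cohomology. It is \emph{differential} if $U_n(\ga_1,\dots,\ga_n)(f_1,\dots,f_m)$ is a polydifferential operator in all the arguments $\ga_i$ and $f_j$.
\end{defi}

By a star-product we mean an associative formal deformation of the multiplication, given by bidifferential operators. A formality morphism assigns to a Poisson structure $\pi$ the star-product
\begin{equation}\label{star}
f\star_\pi g=fg+\sum_{n\ge1}\frac{\hbar^n}{n!}\,U_n(\pi,\dots,\pi)(f,g).
\end{equation}

The letter $G$ denotes a group acting on $M$ by diffeomorphisms or, more generally, a pseudogroup of local diffeomorphisms. A polydifferential operator is \emph{invariant} if it commutes with the elements of $G$, and \emph{natural} if it commutes with all local diffeomorphisms. An $L_\infty$-morphism is \emph{equivariant} if its structure maps are invariant.

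We use the gauge action on $L_\infty$-morphisms in the following form (compare \cite[Proposition 4]{D}). Let $(\mathfrak h,d_{\mathfrak h})$ be a DGLA. The $L_\infty$-morphisms $\Phi:\Tp(M)\to\mathfrak h$ are the Maurer--Cartan elements of the convolution DGLA, which is complete with respect to the number of arguments. A graded antisymmetric $n$-linear map $V$ of degree $-n$ is an element of degree zero of this DGLA. Its gauge action produces an $L_\infty$-morphism $\tilde\Phi$ with
\begin{equation}\label{gauge}
\tilde\Phi_j=\Phi_j\quad(j<n),\qquad \tilde\Phi_n=\Phi_n-d_{\mathfrak h}V .
\end{equation}
Each $\tilde\Phi_j$ is a finite expression in $V$, the $\Phi_i$, the differential and the brackets. Hence it is polydifferential and invariant whenever $V$ and the $\Phi_i$ are.

The local input is the following theorem; see \cite[Sections 6 and 7]{K} and \cite[Theorem 1]{D}.

\begin{teo}[Kontsevich]\label{kon}
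There is a differential formality morphism $K$ on $\bbR^d$, with $K_1=\hkr$, such that
\begin{enumerate}
\item $K$ commutes with affine transformations;
\item for $n\ge2$, $K_n$ vanishes if all its arguments are vector fields;
\item for $n\ge2$, $K_n$ vanishes if one argument is an affine vector field.
\end{enumerate}
\end{teo}
Property 3 is usually stated for linear vector fields. The affine case follows from property 1, since translates of linear fields span the affine ones.

\section{A natural resolution of $\Dp(M)$}

Let $\mm_x$ be the ideal of functions vanishing at $x$. For $k\ge2$ let $Y_k\to M$ be the bundle whose fiber consists of the linear right inverses of $\mm_x/\mm_x^{k+1}\to T_x^*M$. It is an affine bundle, and the projections $Y_{k+1}\to Y_k$ are affine.

A coordinate system $z$ near $x$ defines the point $dz^a\mapsto z^a-z^a(x)$ of the fiber. This identifies the fiber with the set of $k$-jets of coordinate systems modulo the affine group. Over a chart $(x^i)$ the functions
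\[
y^i_\alpha=\frac{\pa x^i}{\pa z^a}\,\pa_x^\alpha z^a,\qquad 2\le|\alpha|\le k,
\]
are affine coordinates on the fibers. Sections of $Y_2$ are torsion free connections. The normal coordinates of a connection give compatible sections of all the $Y_k$.

\begin{defi}
$\cR^q$ is the union over $k$ of the spaces of $q$-forms along the fibers of $Y_k$ whose coefficients are fiberwise polynomial of bounded degree. We put $\cR=\bigoplus_q\cR^q$ and denote the fiberwise de Rham differential by $\de$.
\end{defi}

Locally, $\cR$ consists of polynomials in $y^i_\alpha$ and $\de y^i_\alpha$ with coefficients smooth in $x$. The kernel of $\de$ on $\cR^0$ is $C^\infty(M)$.

Bounding $k$ and the polynomial degree, we write $\cR^q$ as an increasing union of spaces of sections of natural vector bundles of finite rank. We call these the \emph{pieces} of $\cR^q$. A polydifferential operator from sections of vector bundles to $\cR^q$ is understood to take values in one piece. A differential operator defined on $\cR^q$ is a linear map whose restriction to each piece is a differential operator.

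A \emph{family of coordinates} is a smooth map $z:W\times\Sigma\to\bbR^d$ such that each $z(\cdot,s)$ is a local diffeomorphism. Here $W$ is open in $M$, and $\Sigma$ is open in a Euclidean space. A form $\omega\in\cR^q$ pulls back to a $q$-form $\omega[z]$ on $\Sigma$ depending smoothly on $x\in W$, and
\[
(\de\omega)[z]=d_\Sigma(\omega[z]).
\]
Every finite set of vertical vectors at a point of $Y_k$ comes from a family. Therefore $\omega$ is determined by the forms $\omega[z]$.

Vector fields on $M$ act on $\cR$ by \emph{total derivatives}, characterized by
\begin{equation}\label{total}
(X\omega)[z]=X(\omega[z]).
\end{equation}
In a chart these are the derivations that commute with $\de$, act on functions of $x$ as usual, and satisfy $\pa_jy^i_\alpha=y^i_{\alpha j}-y^i_{jl}y^l_\alpha$. They extend to an action of all differential operators on $\cR$.

We regard $\cR\otimes\Dp(M)$ as the space of polydifferential operators with coefficients in $\cR$. Such operators can be composed by means of (\ref{total}). The Gerstenhaber bracket and the differential $\de+\pa$, with the usual Koszul signs, make $\cR\otimes\Dp(M)$ a DGLA containing $\Dp(M)$. Indeed, evaluation on a family takes these operations to those of the DGLA of forms on $\Sigma$ with values in $\Dp(W)$, and the axioms can be checked there. The differential $\pa$ is $\cR$-linear, and all these structures are natural.

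\section{Formality via the natural resolution}

\subsection{Construction of a morphism from $\Tp(M)$ to $\cR\otimes\Dp(M)$}

\begin{pred}\label{univ}
There is a natural differential $L_\infty$-morphism $\cK:\Tp(M)\to\cR\otimes\Dp(M)$ such that the component of $\cK_1$ of form degree zero is $\hkr$.
\end{pred}

\pf{Proof} Let $z$ be a family of coordinates. Write $K^z$ for Kontsevich's morphism in the coordinates $z(\cdot,s)$, extended linearly to forms on $\Sigma$. The differential $d_\Sigma$ is taken at fixed $x$. Let $d'$ be the differential in $s$ taken at fixed $z$. By the chain rule,
\[
d_\Sigma=d'+[B,\,\cdot\,],\qquad B=d_\Sigma z^a\,\frac{\pa}{\pa z^a}.
\]
Since $d_\Sigma^2=0$ on functions, $B$ is a Maurer--Cartan element for $d'$.

The morphism $K^z$ commutes with $d'$. By property 2 in theorem \ref{kon} it sends the Maurer--Cartan element $B$ to $B$. Twisting by $B$ therefore gives an $L_\infty$-morphism for the differentials $d_\Sigma$ and $d_\Sigma+\pa$, with structure maps
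\begin{equation}\label{twist}
\sum_{q\ge0}\frac1{q!}\,K^z_{n+q}(\underbrace{B,\dots,B}_q,\ga_1,\dots,\ga_n),\qquad n\ge1.
\end{equation}
We restrict it to polyvector fields $\ga_i$ that do not depend on $s$. Each copy of $B$ lowers by one the number of arguments of the resulting operator. So the number of terms is bounded independently of the family.

Replace $z$ by $A(s)z+b(s)$, with $A(s)$ invertible. Then $K^z$ is unchanged, and $B$ changes by a one-form with values in affine vector fields. By property 3, expression (\ref{twist}) is unchanged.

Now fix a chart $(x^i)$. In this chart the coefficients of the polydifferential operator (\ref{twist}) are universal polynomials in $\pa_x^\alpha z^a$, $d_\Sigma\pa_x^\alpha z^a$ and the entries of $J^{-1}$, where $J=\pa z/\pa x$. To compute them at $x_0$ we may replace $z$ by $J(x_0,s)^{-1}(z-z(x_0,s))$. At $x_0$ this family has value $0$, Jacobian $1$ and higher derivatives $y^i_\alpha[z]$. Hence the coefficients are universal polynomials in $y^i_\alpha[z]$ and $(\de y^i_\alpha)[z]$.

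Thus (\ref{twist}) equals $\cK_n(\ga_1,\dots,\ga_n)[z]$ for a unique operator $\cK_n$ with coefficients in $\cR$. This description mentions no chart, so $\cK_n$ is globally defined and natural. The $L_\infty$ relations hold because they hold on every family. $\Box$

\subsection{Contraction of $\cK$ to a formality morphism}\label{contr}

\begin{pred}\label{crit}
Suppose that, for all $F_1,\dots,F_r$ chosen among the bundles $\wedge^kTM$ with $0\le k\le d$, the complex of invariant polydifferential operators
\begin{equation}\label{cplx}
\Gamma(F_1)\times\dots\times\Gamma(F_r)\longrightarrow(\cR^\bullet,\de)
\end{equation}
is exact in positive degrees. Then $M$ admits an equivariant differential formality morphism.
\end{pred}

\pf{Proof} We start from $\Phi=\cK$ and correct one structure map at a time. Suppose that $\Phi$ is equivariant and differential, and that $\Phi_1,\dots,\Phi_{n-1}$ take values in $\Dp(M)$. The $n$-th $L_\infty$ relation expresses $(\de+\pa)\Phi_n$ through these maps. So $(\de+\pa)\Phi_n$ has form degree zero.

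Only finitely many form degrees occur in $\Phi_n$, because the degrees of polyvector fields are bounded. Let $\Phi_n^q$ be the component of highest form degree. Then $\de\Phi_n^q=0$. Once the degrees of the $\ga_i$ are fixed, $\Phi_n^q(\ga_1,\dots,\ga_n)(f_1,\dots,f_m)$ is a cocycle in a complex (\ref{cplx}) with $r=n+m$.

If $q>0$, it follows that $\Phi_n^q=\de V$ with $V$ invariant and polydifferential. Averaging over permutations, we make $V$ graded antisymmetric in the $\ga_i$. The transformation (\ref{gauge}) then removes $\Phi_n^q$, and otherwise changes $\Phi_n$ only in form degree $q-1$. After finitely many steps we reach $q=0$. Then $\de\Phi_n=0$, so $\Phi_n$ takes values in $\Dp(M)$.

Each structure map is changed finitely many times. In the limit we obtain an equivariant differential $L_\infty$-morphism $U:\Tp(M)\to\Dp(M)$. By construction $U_1=\hkr-\pa V^0$, where $V^0$ has coefficients in one piece of $\cR^0$. Evaluate these coefficients on any section of $Y_k$, for $k$ large. This commutes with $\pa$ and shows that $U_1$ is homotopic to $\hkr$. $\Box$

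\section{Equivariant formality theorem}

\begin{defi}
A \emph{mean} on a vector bundle $F$ is a differential operator
\[
E:\Gamma(F)\otimes\cR^0\to\Gamma(F)
\]
such that $E(f\otimes1)=f$. A \emph{virtual connection} is a mean on the trivial line bundle, that is, a differential operator $\cR^0\to C^\infty(M)$ equal to the identity on $C^\infty(M)$.
\end{defi}

A torsion free connection gives a virtual connection of order zero, namely evaluation on its normal coordinates. So the following theorem contains \cite[Theorem 5]{D}.

\begin{teo}\label{main}
If $G$ preserves a virtual connection on $M$, then there is a $G$-equivariant differential formality morphism from $\Tp(M)$ to $\Dp(M)$.
\end{teo}

To describe the new examples we recall some notions from \cite{CSl}. Let $\ms=\ms_{-l}\oplus\dots\oplus\ms_l$ be a graded real semisimple Lie algebra, with $l\ge1$ and $\ms_l\neq0$. Put $\ms_-=\ms_{<0}$, $\mpp=\ms_{\ge0}$ and $\mpp_+=\ms_{>0}$. Let $S$ be a Lie group with Lie algebra $\ms$. Let $P=P_0\ltimes\exp\mpp_+$ be a parabolic subgroup with Lie algebra $\mpp$, where $P_0$ preserves the grading.

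A \emph{parabolic geometry} on $M$ is a principal $P$-bundle $p:\cG\to M$ with an $\ms$-valued Cartan connection. The model example is the flag manifold $S/P$. Projective structures ($d\ge2$) and conformal structures of any signature ($d\ge3$) canonically determine parabolic geometries with $l=1$. Strictly pseudoconvex CR structures of hypersurface type determine ones with $l=2$.

\begin{teo}\label{parab}
Every parabolic geometry has a virtual connection invariant under all its local automorphisms. If $l=1$, each bundle $\wedge^kTM$ has an invariant mean as well.
\end{teo}

We state the consequences first and give the proofs afterwards.

\begin{cor}\label{c1}
An equivariant differential formality morphism exists for the action of $S$ on $S/P$. It also exists for any action that preserves a projective structure with $d\ge2$, a conformal structure with $d\ge3$, or a strictly pseudoconvex CR structure of hypersurface type.
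\end{cor}

The action of $S$ on $S/P$ never preserves a connection. Indeed, $[\ms_l,\ms]\subset\mpp$, so a nonzero element of $\ms_l$ defines a nonzero vector field with vanishing $1$-jet at the base point. An infinitesimal symmetry of a connection is determined by its $1$-jet. Thus theorem \ref{main} is strictly stronger than \cite[Theorem 5]{D}.

Formula (\ref{star}) gives

\begin{cor}
If a group $G$ preserves a virtual connection, then one can assign to every Poisson structure $\pi$ a star-product $\star_\pi$ so that each $g\in G$ carries $\star_\pi$ to $\star_{g_*\pi}$. In particular, every invariant Poisson structure has an invariant star-product.
\end{cor}

For $l=1$ the classification in \cite{D} extends too.

\begin{cor}\label{c3}
Let a group $G$ act by automorphisms of a parabolic geometry with $l=1$. Then the morphism of theorem \ref{main} restricts to a quasi-isomorphism from $\Tp(M)^G$ to $\Dp(M)^G$. Consequently, invariant star-products modulo invariant equivalence correspond bijectively to invariant formal Poisson structures modulo invariant equivalence.
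\end{cor}

\subsection{Proof of theorem \ref{main}}

\begin{pred}\label{homot}
If a $G$-equivariant vector bundle $F$ has an invariant mean $E$, then there is an invariant differential operator $h$ of degree $-1$ on $\Gamma(F)\otimes\cR$ such that $\de h+h\de=1$ in positive degrees.
\end{pred}

\pf{Proof} Consider the Poincar\'e homotopy on the fibers of $Y_k$ with a variable center $y'$:
\[
(H\omega)(y',y)=\int_0^1t^{q-1}\,\iota_{y-y'}\,\omega\bigl(y'+t(y-y')\bigr)\,dt,\qquad q>0.
\]
It uses only the affine structure and is polynomial in $y'$ and $y$. So it defines a natural $C^\infty(M)$-linear map
\[
H:\Gamma(F)\otimes\cR^q\to\Gamma(F)\otimes\cR^0\otimes\cR^{q-1},
\]
where the middle factor records the dependence on $y'$. With $\de$ acting on the last factor, $\de H+H\de$ sends $f\otimes\omega$ to $f\otimes1\otimes\omega$.

Next we apply $E$ in the variable $y'$. Let $r_\mu$ be a local frame of a piece of $\Gamma(F)\otimes\cR^0$. The map $a\mapsto E(ar_\mu)$ is a differential operator from functions to $\Gamma(F)$. By (\ref{total}) it can be applied to elements of $\cR$. This gives a differential operator
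\[
\tilde E:\Gamma(F)\otimes\cR^0\otimes\cR\to\Gamma(F)\otimes\cR,\qquad
\tilde E(r_\mu\otimes\omega^\mu)[z]=E\bigl(\omega^\mu[z]\,r_\mu\bigr).
\]
The last formula shows that $\tilde E$ is independent of the frame and invariant. It also shows that $\tilde E$ commutes with $\de$, since $E$ commutes with $d_\Sigma$. Finally, $\tilde E(f\otimes1\otimes\omega)=f\otimes\omega$. Hence $h=\tilde EH$ has the required properties. $\Box$

\medskip
Take $F$ to be the trivial line bundle. Composition with $h$ preserves invariant polydifferential operators, so it contracts every complex (\ref{cplx}) in positive degrees. Theorem \ref{main} now follows from proposition \ref{crit}. $\Box$

\subsection{Proof of theorem \ref{parab}}

Identify $P/P_0$ with $\mpp_+$ by the exponential map. Give the linear coordinates on $\ms_j$ degree $j$, and let $\bbV_N$ be the space of polynomials on $P/P_0$ of degree at most $N$. By the Campbell--Hausdorff formula, $\bbR=\bbV_0\subset\bbV_1\subset\cdots$ are $P$-modules, and $\mpp_+$ acts trivially on $\bbV_j/\bbV_{j-1}$. The dual of this quotient is the degree $j$ part of the symmetric algebra of $\mpp_+$. Sections of $V_N=\cG\times_P\bbV_N$ are fiberwise polynomial functions on $\cG/P_0$.

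We first map $\cR^0$ to $\bigcup_N\Gamma(V_N)$. For $\xi\in\ms$ let $\hat\xi$ be the vector field on $\cG$ on which the Cartan connection equals $\xi$. For $u\in\cG$ and small $\xi$, let $\psi_u(\xi)\in M$ be the projection of the time one flow of $\hat\xi$ starting at $u$. Equivariance of the Cartan connection gives
\[
\psi_{ug}=\psi_u\circ\mathrm{Ad}_g,\qquad g\in P .
\]
The restriction of $\psi_u$ to $\ms_-$ is a local diffeomorphism, and its inverse is a coordinate system at $p(u)$. An element of $P_0$ changes these coordinates linearly. We thus get compatible maps $\cG/P_0\to Y_k$.

For $g=\exp\zeta$ with $\zeta\in\mpp_+$, the Taylor coefficients of $\psi_{ug}|_{\ms_-}$ are polynomial in $\zeta$. Its linear part has a polynomial inverse, because $\mathrm{Ad}_g$ is unipotent on $\ms/\mpp$. So the maps $\cG/P_0\to Y_k$ are fiberwise polynomial of bounded degree. Pullback along them is an invariant $C^\infty(M)$-linear map
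\begin{equation}\label{pull}
\cR^0\to\bigcup\nolimits_N\Gamma(V_N),\qquad 1\mapsto1,
\end{equation}
which sends each piece into some $\Gamma(V_N)$.

We now use the curved Casimir operator $\cC=\hat\xi_a\hat\xi^a$, where $\xi_a$ and $\xi^a$ are dual bases of $\ms$ for the Killing form. It acts on sections of every associated vector bundle, viewed as equivariant functions on $\cG$. We need two of its properties \cite[Propositions 3.1, 3.3 and Theorem 3.4]{CSo}.
\begin{itemize}
\item $\cC$ is an invariant differential operator, and it commutes with the bundle maps induced by homomorphisms of $P$-modules.
\item If $\mpp_+$ acts trivially on the inducing module, then $\cC$ is a bundle map. On an irreducible $\ms_0$-summand of the complexified module whose dual has highest weight $\lambda$, it is the scalar $c(\lambda)=\langle\lambda,\lambda+2\rho\rangle$.
\end{itemize}
Here $\rho$ is half the sum of the positive roots, and the roots of $\mpp_+$ are positive.

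Let $\bbF$ be a $P$-module with trivial action of $\mpp_+$, and let $F$ be the associated bundle. Assume that $\bbF^*\otimes\bbC$ is a sum of irreducible $\ms_0$-modules whose highest weights $\lambda$ are dominant for $\ms$ and have a common value $c(\lambda)=a$. For $j\ge1$, every highest weight of the dual of $\bbF\otimes(\bbV_j/\bbV_{j-1})$ has the form $\lambda+\beta$, where $\beta$ is a nonempty sum of positive roots. We have
\[
c(\lambda+\beta)-a=\langle\beta,\beta\rangle+2\langle\beta,\lambda+\rho\rangle>0 .
\]
We may therefore define
\[
E_N=\prod_{j=1}^N\ \prod_b\frac{\cC-b}{a-b}\qquad\mbox{on }\Gamma(F\otimes V_N),
\]
where $b$ runs over the eigenvalues of $\cC$ on $F\otimes(V_j/V_{j-1})$. The $j$-th factor maps $\Gamma(F\otimes V_j)$ into $\Gamma(F\otimes V_{j-1})$, and every factor is the identity on $\Gamma(F)$. So the $E_N$ are mutually compatible invariant projections onto $\Gamma(F)$. Composing them with (\ref{pull}) gives an invariant mean on $F$. The trivial module satisfies the assumption, which proves the first claim.

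If $l=1$, then $\mpp_+$ is abelian, and $\wedge^kTM$ is induced by the dual of $\wedge^k\mpp_+$. An $\ms_0$-highest vector in $\wedge^k\mpp_+\otimes\bbC$ is killed by $\mpp_+$. It is thus a highest vector of the finite dimensional $\ms$-module $\wedge^k\ms\otimes\bbC$, and its weight is dominant. The construction applies to each eigenbundle of $\cC$ in $\wedge^kTM$, which proves the second claim. $\Box$

\pf{Proof of corollary \ref{c3}} Write $T=\Tp(M)$ and $D=\Dp(M)$. By theorem \ref{parab} and proposition \ref{homot}, the inclusions
\[
T^G\to(\cR\otimes T)^G,\qquad D^G\to(\cR\otimes D)^G
\]
are quasi-isomorphisms. For the first we use the means on $\wedge^kTM$. For the second we use the exactness of (\ref{cplx}) with all $F_i$ trivial.

A point of $Y_k$ over $x$ identifies polydifferential operators at $x$ of total order at most $k$ with constant coefficient operators on $T_xM$. The identification commutes with $\pa$ and $\hkr$. It depends polynomially on the point, and so does its inverse. The complex of constant coefficient operators is graded by total order and consists of semisimple $GL(T_xM)$-modules. So it has an equivariant contraction onto its cohomology $\wedge T_xM$ that preserves the order.

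This yields a natural $\cR$-linear contraction of $(\cR\otimes D,\pa)$ onto $\cR\otimes T$. The double complexes are bounded below in both degrees, so $\hkr:(\cR\otimes T)^G\to(\cR\otimes D)^G$ is a quasi-isomorphism. Hence so is $\hkr:T^G\to D^G$.

In particular $H(D^G)\to H(D)$ is injective. Therefore $U_1$ and $\hkr$ induce the same map $T^G\to H(D^G)$, and $U$ restricts to a quasi-isomorphism. The last assertion is the usual bijection between gauge classes of formal Maurer--Cartan elements \cite[Section 4]{K}. $\Box$

\section{Conformal surfaces}

In dimension two the conformal pseudogroup is infinite dimensional, and theorem \ref{parab} does not apply. We verify the hypothesis of proposition \ref{crit} directly, for a smaller resolution.

\begin{teo}\label{surf}
A surface with a conformal class of Riemannian metrics has a differential formality morphism that commutes with all local conformal maps.
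\end{teo}

Put $e_j=z^{j+1}\pa_z$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Let $L$ be the complex Lie algebra spanned by the $e_j$ with $j\ge1$. Let $Q$ be the continuous dual of $\bbC[[z]]\pa_z$, and let $a_k\in Q$ be the coefficient of $z^k\pa_z$. Then
\begin{equation}\label{act}
e_ja_k=(2j+1-k)\,a_{k-j},\qquad j\ge-1,\ k\ge0,
\end{equation}
where terms with a negative index are zero. By \emph{weight} we mean the eigenvalue of $-e_0$, so $a_k$ has weight $k-1$. The cohomology $H^\bullet(L,V)$ is that of the complex $\wedge(c_1,c_2,\dots)\otimes V$, where $c_j$ is dual to $e_j$ and has weight $j$. A subscript $w$ denotes the part of weight $w$.

Cohomology of this kind was first studied by Feigin and Fuchs \cite{FF}. Its degree zero part describes invariant operations on vector fields on the line; see \cite{KKM}, \cite{DMS}. We give a direct proof of the statement we need.

\begin{pred}\label{vanish}
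$H^i(L,Q^{\otimes p})_w=0$ for all $p\ge0$, $i>0$ and $w\le0$.
\end{pred}

\pf{Proof} Take the polynomial ring on $N=\max(p,2)$ copies of $Q$, with variables $a_{k,i}$ for $1\le i\le N$. Let $A$ be the subring invariant under the substitutions that add a multiple of the $j$-th copy to the $i$-th, for $j<i$. All the $e_j$ act on $A$ by derivations. We use the following classical facts \cite[Chapters 8 and 9]{Ful}.
\begin{itemize}
\item $A$ is generated by the minors $[k_1\dots k_r]=\det(a_{k_j,i})_{1\le i,j\le r}$ with $k_1<\dots<k_r$.
\item The multidegrees occurring in $A$ are the partitions $\nu$ with at most $N$ parts. The component $A_\nu$ is the Schur module of $Q$ of shape $\nu$.
\end{itemize}
Thus $Q^{\otimes p}$ is a direct sum of modules $A_\nu$, and it suffices to treat these.

The minor $[k_1\dots k_r]$ has weight $\sum(k_j-1)$. The only minors of negative weight are $u=[0]$ and $v=[0\,1]$. The element $u$ is $L$-invariant, of weight $-1$ and multidegree $\ve=(1,0,\dots,0)$. The ring $\bar A=A/uA$ embeds in the polynomial ring modulo $u$, so it is a domain. The element $t=[1]$ has weight zero and is $L$-invariant in $\bar A$.

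\emph{Step 1. The algebras $A[u^{-1}]$ and $\bar A[t^{-1}]$ have no cohomology in positive degrees.}
Let $\cB$ be either algebra. Put $b_k=[k]/((k+1)u)$ in the first case and $b_k=[k+1]/(kt)$ in the second. By (\ref{act}), $e_kb_k=1$ and $e_jb_k=0$ for $j>k$.

Let $L_{>k}$ be the ideal spanned by the $e_j$ with $j>k$, and let $\cB_k$ be its algebra of invariants. On $\cB_k$ the derivation $e_k$ is locally nilpotent and $e_kb_k=1$. So it is surjective, and its kernel is $\cB_{k-1}$. The Hochschild--Serre spectral sequence for the ideal $\bbC e_k\subset L/L_{>k}$ gives
\[
H^\bullet(L/L_{>k},\cB_k)=H^\bullet(L/L_{>k-1},\cB_{k-1})=\dots=\cB_0,
\]
concentrated in degree zero. The complex of $L$ with coefficients in $\cB$ is the union of the complexes of $L/L_{>k}$ with coefficients in $\cB_k$. The claim follows.

\emph{Step 2. For every partition $\nu$, multiplication $t:\bar A_\nu\to\bar A_{\nu+\ve}$ is bijective in weights $\le0$.}
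It is injective since $\bar A$ is a domain. A product of minors of multidegree $\nu+\ve$ has a factor $[k]$ of size one. Suppose that the product has weight $\le0$ and no factor $u$. If $k=1$, it is divisible by $t$. If $k\ge2$, then $[k]$ has positive weight, so there is also a factor $v$. The Pl\"ucker relation
\[
[k]\,v=t\,[0\,k]-u\,[1\,k]
\]
shows that the product is again divisible by $t$ in $\bar A$.

Hence $\bar A_\nu$ agrees with $\bar A[t^{-1}]_\nu$ in weights $\le0$. The $c_j$ have positive weight, so step 1 gives
\begin{equation}\label{bar}
H^i(L,\bar A_\nu)_w=0\qquad(i>0,\ w\le0).
\end{equation}

\emph{Step 3. Every $L$-invariant in $\bar A_\nu$ of weight $w<0$ lifts to an $L$-invariant in $A_\nu$.}
If $\nu_1=\nu_2$, then $A_{\nu-\ve}=0$ and $A_\nu=\bar A_\nu$. We pass from $\nu$ to $\nu+\ve$ by induction. By step 2 and the induction hypothesis, an invariant of weight $w$ in $\bar A_{\nu+\ve}$ is the class of $tf$, where $f\in A_\nu$ is invariant of weight $w$. We have
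\[
e_1(tf)=2uf,\qquad e_1e_{-1}f=-2e_0f=2wf,
\]
and the $e_j$ with $j\ge2$ kill both $tf$ and $e_{-1}f$. So $tf-w^{-1}u\,e_{-1}f$ is an invariant lift.

\emph{Step 4.} For $i>0$ and $w\le0$ consider the exact sequence
\[
H^{i-1}(L,A_{\nu+\ve})_{w-1}\to H^{i-1}(L,\bar A_{\nu+\ve})_{w-1}\to H^i(L,A_\nu)_w\stackrel{u}{\to}H^i(L,A_{\nu+\ve})_{w-1}.
\]
The first arrow is onto, by step 3 if $i=1$ and by (\ref{bar}) if $i>1$. So all powers of $u$ are injective on $H^i(L,A_\nu)_w$. By step 1, every class in this space is killed by some power of $u$. Hence the space is zero. $\Box$

\pf{Proof of theorem \ref{surf}} Jets of isothermal coordinates form affine subbundles $Y^c_k\subset Y_k$. Let $\cR_c$ be the corresponding algebra of fiberwise polynomial forms. It is the quotient of $\cR$ by the forms vanishing on all families of isothermal coordinates. Hence it inherits $\de$ and the total derivatives, and $\cK$ projects to a morphism into $\cR_c\otimes\Dp(M)$. The proof of proposition \ref{crit} applies to $\cR_c$ without change. It remains to prove that (\ref{cplx}), with $\cR_c$ in place of $\cR$, is exact in positive degrees.

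Local conformal maps act transitively on $M$. So an invariant operator is the same as an operator at one point that is invariant under the isotropy group. That group acts through $CO(2)\ltimes\mathcal N$, where $\mathcal N$ consists of the formal holomorphic maps $z+O(z^2)$. The group $\mathcal N$ acts simply transitively on the fiber of $\varprojlim Y^c_k$, and this identifies the fiber of $\cR_c$ with the polynomial forms on $\mathcal N$. Our complex is therefore the $CO(2)$-invariant part of the cochain complex of the Lie algebra of $\mathcal N$, with coefficients in
\[
V=\bigotimes\nolimits_i(J^\infty_0F_i)^*,
\]
the product of the continuous duals of the jet spaces.

After complexification this Lie algebra becomes two copies of $L$, one for $z$ and one for $\bar z$, up to completion. The bundle $\wedge TM\otimes\bbC$ splits into the line bundles spanned by $1$, $\pa_z$, $\pa_{\bar z}$ and $\pa_z\wedge\pa_{\bar z}$. So $V\otimes\bbC$ is a direct sum of external products $V'\otimes V''$. Each factor has the form $Q^{\otimes p}\otimes I^{\otimes m}$, where $I$ is the continuous dual of $\bbC[[z]]$.

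Invariance under the identity component $\bbC^*$ of $CO(2)$ means weight zero for both copies of $L$. The module $I$ has an exhaustive increasing filtration with trivial one-dimensional quotients of weights $0,1,2,\dots$. So proposition \ref{vanish} gives $H^i(L,V')_0=H^i(L,V'')_0=0$ for $i>0$. The K\"unneth formula and averaging over the two components of $CO(2)$ finish the proof. $\Box$

\section{Obstructions and primitive actions}

Let $M$ be a connected real analytic manifold and $\mg$ a Lie algebra of analytic vector fields on it, of any dimension. We call $\mg$ \emph{primitive} if, for every $x$, the evaluation map $\mg\to T_xM$ is onto and its kernel $\mg_x$ is a maximal subalgebra of $\mg$. Equivariance refers to the pseudogroup generated by the local flows of $\mg$.

\begin{teo}\label{prim}
A primitive Lie algebra $\mg$ admits an equivariant differential formality morphism if and only if one of the following holds:
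\begin{enumerate}
\item $\mg$ is finite dimensional;
\item $d=1$;
\item $d=2$ and $\mg$ preserves a conformal class of Riemannian metrics.
\end{enumerate}
For $d\ge3$, such a morphism exists if and only if $\mg$ preserves a virtual connection.
\end{teo}

\begin{teo}\label{free}
The flow of $\cos x\,\pa_y+\pa_{w_1}+\sqrt2\,\pa_{w_2}$ is a free action of $\bbR$ on $\bbT^4=(\bbR/2\pi\mathbb Z)^4$. It admits no equivariant $L_\infty$-quasi-isomorphism from $\Tp(\bbT^4)$ to $\Dp(\bbT^4)$, differential or not.
\end{teo}

Theorem \ref{free} shows that freeness alone does not suffice in \cite[Corollary 4]{D}. That corollary is valid for proper actions, which do preserve a connection.

Both theorems rest on the following variant of Tang's example \cite{T}. His Lie algebra contains the vector field $x^2\pa_y$. We show that this field alone is an obstruction, in any number of variables. Put $\Pi(a,b)=a_xb_y-a_yb_x$.

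\begin{pred}\label{obstr}
Consider either
\begin{itemize}
\item[(a)] the algebra $\bbC[[x,y,w_1,\dots,w_{d-2}]]$ with $X=x^2\pa_y$, or
\item[(b)] the algebra $C^\infty(\bbT^4)$ with $X=\cos x\,\pa_y+\pa_{w_1}+\sqrt2\,\pa_{w_2}$.
\end{itemize}
There is no star-product $ab+\hbar C_1(a,b)+\hbar^2C_2(a,b)+\cdots$ such that $C_1$ and $C_2$ are $X$-invariant and the antisymmetric part of $C_1$ is $\frac12\Pi$.
\end{pred}

\pf{Proof} Let $f(x)$ be the coefficient of $\pa_y$ in $X$. Let $\xi$ and $\eta$ be the symbols of $\pa_x$ and $\pa_y$. The commutator with $X$ acts on principal symbols by
\[
\Lambda\sigma=X\sigma-f'(x)\,\eta\,\pa_\xi\sigma .
\]
We claim that every homogeneous symbol killed by $\Lambda$ is the principal symbol of an operator commuting with $X$.

In case (a), $\Lambda=x(x\pa_y-2\eta\pa_\xi)$. The kernel of $x\pa_y-2\eta\pa_\xi$ in $\bbC[x,y,\xi,\eta]$ is generated by $x$, $\eta$ and $x\xi+2y\eta$; these are the classical covariants of two binary linear forms. This derivation preserves the degree in $(x,y)$, so the description extends to formal coefficients. The operators $\pa_y$, $x\pa_x+2y\pa_y$, $\pa_{w_i}$ and the power series in $x,w$ all commute with $X$. This proves the claim.

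In case (b), write $\sigma=\sum_{j\le k}\sigma_j\xi^j$ with $\sigma_k\ne0$. Then $X\sigma_k=0$. For all but countably many $x$ the orbits of $X$ are dense in $\{x\}\times\bbT^3$. So the coefficients of $\sigma_k$ depend only on $x$. If $k>0$, then $X\sigma_{k-1}=kf'\eta\,\sigma_k$. Averaging over $\bbT^3$ gives $f'\sigma_k=0$, a contradiction. Hence $k=0$, and $\sigma$ is the symbol of a polynomial in $\pa_y,\pa_{w_1},\pa_{w_2}$ with coefficients depending only on $x$. This operator commutes with $X$.

By induction on the order, the claim implies:
\begin{itemize}
\item[$(*)$] if $[X,T]$ has order at most $r$, then $T$ is the sum of an operator commuting with $X$ and an operator of order at most $r$.
\end{itemize}

Suppose that the star-product exists. With the convention $\pa T(a,b)=a\,Tb-T(ab)+(Ta)\,b$, we can write $C_1=\frac12\Pi+\pa T_1$. Since $\Pi$ is invariant, $\pa[X,T_1]=0$. That is, $[X,T_1]$ is a vector field. By $(*)$, $T_1=T'+V+g$, where $T'$ commutes with $X$, $V$ is a vector field and $g$ is a function. Here $Xg=[X,T_1](1)=0$ and $\pa V=0$. So we may take $T_1$ to commute with $X$. The equivalence $1+\hbar T_1$ then preserves invariance and reduces us to $C_1=\frac12\Pi$.

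Put $\Pi^2(a,b)=a_{xx}b_{yy}-2a_{xy}b_{xy}+a_{yy}b_{xx}$. Comparison with the Moyal product shows that $C_2-\frac18\Pi^2$ is a Hochschild cocycle. So the symmetric part of $C_2$ equals $\frac18\Pi^2+\pa T_2$ for some operator $T_2$. From $[X,\pa_x^2]=-2f'\pa_x\pa_y-f''\pa_y$ and $[X,\pa_x\pa_y]=-f'\pa_y^2$ we compute the Lie derivative
\[
(\mathcal L_X\Pi^2)(a,b)=-f''(a_yb_{yy}+a_{yy}b_y)=\tfrac13\,\pa(f''\pa_y^3)(a,b).
\]
Invariance of $C_2$ now implies that $[X,T_2]+\frac1{24}f''\pa_y^3$ is a vector field. By $(*)$ there is a symbol $\sigma$ of order three with
\[
\Lambda\sigma=-\tfrac1{24}f''(x)\,\eta^3 .
\]
Set $x=0$. The left side vanishes in case (a), and it has zero average over $\bbT^3$ in case (b). In both cases $f''(0)\neq0$, a contradiction. $\Box$

\pf{Proof of theorem \ref{free}} The action is free because it is free on the torus with coordinates $w_1,w_2$. An equivariant quasi-isomorphism induces on cohomology an equivariant automorphism of the graded Lie algebra $\Tp(\bbT^4)$. Precomposing with the inverse of this automorphism, we obtain an equivariant formality morphism. Then formula (\ref{star}), applied to the invariant Poisson structure $\pa_x\wedge\pa_y$, contradicts proposition \ref{obstr}(b). $\Box$

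\pf{Proof of theorem \ref{prim}} An ideal of $\mg$ contained in $\mg_x$ consists of fields with zero Taylor series at $x$. By analyticity it is zero.

\emph{Let $\mg$ be finite dimensional.} We construct an invariant virtual connection, so that theorem \ref{main} applies. Local flows act on $\mg$ by inner automorphisms, and these permute the $\mg_x$ transitively. Suppose that the $\mg_x$ have complements $\mathfrak q_x$ that depend smoothly and equivariantly on $x$. Then the charts $\mathfrak q_x\ni V\mapsto\exp(V)x$ give compatible invariant sections of the $Y_k$. Evaluation on them is an invariant virtual connection.

If $\mg$ has a nonzero abelian ideal $\mathfrak a$, then $\mathfrak a+\mg_x=\mg$ by maximality. The intersection $\mathfrak a\cap\mg_x$ is then an ideal of $\mg$, hence zero. We take $\mathfrak q_x=\mathfrak a$.

Otherwise $\mg$ is semisimple. The maximal subalgebra $\mg_x$ is nonzero, so it is not an ideal. It therefore equals its normalizer and is algebraic. A maximal subalgebra of a semisimple Lie algebra $\mg$ is either reductive in $\mg$ or parabolic \cite[Chapter VIII, \S10]{B}.
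\begin{itemize}
\item In the first case the Killing form of $\mg$ is nondegenerate on $\mg_x$, which is algebraic and reductive in $\mg$. We take $\mathfrak q_x=\mg_x^\perp$.
\item In the second case $x\mapsto\mg_x$ is an equivariant local diffeomorphism from $M$ to a flag manifold of the adjoint group. We pull back the virtual connection of theorem \ref{parab}.
\end{itemize}

\emph{Conditions 2 and 3 are sufficient.} For $d=1$ the algebra $\Tp(M)$ consists of functions and vector fields, and $\hkr$ is a natural homomorphism of DGLAs. Condition 3 is covered by theorem \ref{surf}.

\emph{Let $\mg$ be infinite dimensional}, and suppose that $U$ is an equivariant differential formality morphism. Fix a point of $M$. Let $\hat\mg$ be the closure of the Taylor series of $\mg$ in the Lie algebra of formal vector fields at that point. It is infinite dimensional and transitive. Its isotropy subalgebra is maximal, since a subalgebra containing it is determined by its intersection with $\mg$.

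We apply Cartan's classification, in the real form proved in \cite{Sh}, \cite{MT}. In suitable formal coordinates, $\hat\mg$ is an algebra of vector fields on $\bbR^n$ with $n=d$, or of holomorphic vector fields on $\bbC^n$ with $2n=d$. It consists of one of the following:
\begin{itemize}
\item all such fields;
\item the fields preserving a volume form or a symplectic form, exactly or up to certain constant factors, with $n\ge2$;
\item the contact fields, with $n\ge3$.
\end{itemize}
For $n\ge2$ each of these algebras contains $x^2\pa_y$ in suitable coordinates. Indeed, this field preserves the standard volume and symplectic forms and the contact form $dw+x\,dy-2y\,dx+p_j\,dq^j$. In the holomorphic case $\hat\mg$ contains the real parts of $x^2\pa_y$ and $ix^2\pa_y$. So $x^2\pa_y$ lies in the complex span of $\hat\mg$, and we count the conjugate coordinates among the $w_i$.

Since $U$ is differential, it induces a formality morphism for complex formal power series at our point. Each Taylor coefficient of the identity expressing equivariance under a vector field involves only a finite jet of that field. Hence the formal morphism is equivariant under the complex span of $\hat\mg$. If $n\ge2$, applying (\ref{star}) to $\pa_x\wedge\pa_y$ contradicts proposition \ref{obstr}(a).

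Thus $n=1$ at every point. Either $d=1$, or $d=2$ and $\hat\mg\cong\bbC[[z]]\pa_z$ everywhere. In the latter case the $1$-jets of elements of $\mg$ span a subbundle of $J^1TM$ of rank four. Its sections are preserved by the Lie derivatives along $\mg$, so it is preserved by the local flows. Its intersection with $\mathrm{End}\,T_xM$ is the algebra $\mathfrak{co}(2)$ of a unique conformal class of metrics on $T_xM$. These classes form an invariant conformal structure.

For $d\ge3$ we have shown that equivariant differential formality implies finite dimensionality, which implies the existence of an invariant virtual connection. Theorem \ref{main} gives the remaining implication. $\Box$

\section{Concluding remarks}

We do not have a necessary and sufficient condition for imprimitive or intransitive actions. For these, theorems \ref{main} and \ref{surf} give sufficient conditions, and proposition \ref{obstr} gives an obstruction.

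An invariant virtual connection cannot be the general criterion, because the diffeomorphism group of the line preserves none. To see this, let $\theta=y_3-\frac32y_2^2\in\cR^0$ be the Schwarzian derivative. A vector field $\xi\pa_x$ sends $f\theta$ to $(\xi f'-2\xi'f)\theta-\xi'''f$. Affine invariance forces $E(f\theta)=cf''$ for a constant $c$. Invariance under all $\xi$ then requires both $c=0$ and $2c+1=0$.

Theorem \ref{main} gives nothing beyond \cite{D} when $G$ preserves a positive density $\mu$, as it does for a symplectic action. Indeed, integration by parts gives a unique section $\nabla$ of $Y_2$ such that $\int E(a)\,\mu=\int a(\nabla)\,\mu$ for all fiberwise affine functions $a$ on $Y_2$ with compact support in $M$. If $E$ is invariant, so is the connection $\nabla$. We do not know whether every volume preserving action with an equivariant formality morphism preserves a connection.

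\end{document}
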